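\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Primitive irreducible representations of polycyclic-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible representation of a polycyclic-by-finite group over an arbitrary field is induced from a primitive representation of a subgroup. The same holds for irreducible modules over any crossed product of a right Noetherian ring by such a group.
\end{abstract}

\maketitle

\section{Introduction}

Let $R*G=\bigoplus_{g\in G}R\bar g$ be a crossed product of a ring $R$ by a group $G$ (see \cite{Pass}); the group ring $RG$ is the main example. Modules are right modules. An $R*G$-module $M$ is induced from an $R*H$-submodule $V$, where $H\leq G$, if $M=\bigoplus_t V\bar t$ with $t$ running over a right transversal to $H$. It is primitive if this happens only for $H=G$.

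Suppose that $G$ is polycyclic-by-finite, with Hirsch number $h(G)$. Following \cite{Tush22}, we call $M$ semi-primitive if it is not induced from a subgroup of smaller Hirsch number, that is, of infinite index. A semi-primitive module is purely semi-primitive if it is not induced from any primitive module.

Harper constructed primitive irreducible representations of finitely generated nilpotent groups in \cite{Harp77} and studied primitivity for polycyclic groups in \cite{Harp80}. Choosing an inducing subgroup of least Hirsch number always leads to a semi-primitive module. To reach a primitive one, it is necessary to exclude an endless sequence of inductions from subgroups of finite index. Tushev \cite[Theorem 1]{Tush22} did this for irreducible representations of finitely generated nilpotent groups over finitely generated fields of characteristic zero, using the culling ideals of Brookes \cite{Broo}. In \cite{Tush24} he treated faithful irreducible representations of torsion-free minimax groups of class two over finitely generated fields of suitable characteristic. Question 1 of \cite{Tush22} asks whether the conditions on the field can be dropped. The same paper records the wider problem of whether a polycyclic group can have a purely semi-primitive irreducible representation.

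We settle both problems. Our main result (Theorem \ref{main}) is the following.

\medskip
\noindent\textit{If $R$ is a right Noetherian ring and $G$ is a polycyclic-by-finite group, then every irreducible $R*G$-module is induced from a primitive irreducible $R*H$-module for some $H\leq G$.}
\medskip

In particular, this applies to group algebras over all fields. We also show that an irreducible module which is induced compatibly from a descending chain of subgroups of finite index is induced from an intersection of conjugates of these subgroups.

We regard such a chain as a system of gradings of the module and look for an element which is homogeneous for all of them. Induction on the Hirsch number reduces the problem to a division ring $R$ and a group $A\rtimes\Gamma$ with $A$ and $\Gamma$ free abelian. Valuations then reduce it to a single semilinear operator on a finite-dimensional space. The central step (Proposition \ref{cyclic}) bounds the supports of homogeneous components by counting lattice points.

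Several tools come from earlier work. Lemma \ref{local} is a form of the Clifford theory of uniform modules, as used by Brookes and Brown \cite{BB}. We apply the geometric invariant of Brookes and Groves \cite{BG} in the manner of Bergman \cite{Berg}, and we use Roseblade's plinths \cite{Rose}. Lemma \ref{slopes} is the classical slope decomposition (see \cite{Kedl} for fields). Newton polytopes of Dieudonn\'e determinants, which underlie Lemma \ref{shift}, are studied in \cite{Kiel}. Following singularities along orbits, as in Lemma \ref{lattice}, is familiar from difference equations (compare \cite{SS}).

\section{Auxiliary results}

A \emph{tower} for $G$ is a sequence $X_1\leftarrow X_2\leftarrow\cdots$ of finite right $G$-sets and $G$-maps. An $R*G$-module $M$ is \emph{graded by $X_i$} if $M=\bigoplus_{x\in X_i}M_x$, where the $M_x$ are $R$-submodules and $M_x\bar g=M_{xg}$. It is \emph{graded} (by the tower) if it is graded by each $X_i$ and $M_{x'}\leq M_x$ whenever $x'\mapsto x$. The projection onto $M_x$ is denoted by $e_x$ and written on the right, so that $e_x\bar g=\bar ge_{xg}$. An additive subgroup of $M$ is graded if it is stable under the projections.

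An \emph{atom} is a non-zero element which is homogeneous for every $X_i$. Suppose that $w\neq0$ and that the number of $x\in X_i$ with $we_x\neq0$ is bounded independently of $i$. This number is non-decreasing in $i$, so for large $i$ all non-zero components of $w$ are atoms. We use this remark without further comment.

Let $\mathcal T$ be a class of $R$-modules closed under submodules, quotients, extensions, direct sums and the functors $-\otimes_RR\bar g$. Let $\mathcal C$ be the quotient of the category of $R$-modules by $\mathcal T$ (see \cite{Gabr}).

\begin{lemma}\label{local}
Let $M$ be an $R*G$-module of finite length with no non-zero $R$-submodule in $\mathcal T$. Let $W$ be an $R$-submodule which is simple in $\mathcal C$, and let $H\leq G$ be the stabilizer of its isomorphism class in $\mathcal C$. Let $D$ be the division ring $\End_{\mathcal C}(W)$, put $\tilde M=\Hom_{\mathcal C}(W,M)$, and let $j\in\tilde M$ be the inclusion. Then:

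(i) $\tilde M$ is a module of finite length over a crossed product $D*H$, and for finite $E\subseteq H$ the dimension of $\sum_{h\in E}j\bar hD$ is the length of $\sum_{h\in E}W\bar h$ in $\mathcal C$;

(ii) if $M$ is graded then so is $\tilde M$, and if $\tilde M$ has an atom then so does $M$.
\end{lemma}

\begin{proof}
(i) Give $\bigoplus_{h\in H}\Hom_{\mathcal C}(W,W\otimes_RR\bar h)$ the product $\beta\beta'=(\beta\otimes1)\circ\beta'$. Its non-zero homogeneous elements are units, so it is a crossed product $D*H$. For $\phi\in\tilde M$ let $\phi\beta$ be $(\phi\otimes1)\circ\beta$ followed by the multiplication $M\otimes R\bar h\to M$. This makes $\tilde M$ a module.

Let $V$ be the sum of the $R$-submodules of $M$ isomorphic to $W$ in $\mathcal C$. In $\mathcal C$ it is semisimple and isotypic, and $\tilde M=\Hom_{\mathcal C}(W,V)$. Thus subspaces of $\tilde M$ correspond to subobjects of $V$, with dimension corresponding to length. Each subobject is represented by a largest $R$-submodule of $V$, and $D*H$-submodules of $\tilde M$ give $R*H$-submodules of $V$ in this way. For $t$ in distinct cosets of $H$ the modules $V\bar t$ have distinct types, so their sum is direct. Hence $V$ has finite length over $R*H$, and (i) follows.

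(ii) Put $\tilde M_x=\Hom_{\mathcal C}(W,M_x)$. An atom of $\tilde M$ is represented by a non-zero map $\phi:W'\to M$ with $W/W'\in\mathcal T$. A component of $\phi$ which vanishes in $\mathcal C$ has image in $\mathcal T$, and so is zero. Thus the non-zero elements of $\phi(W')$ are atoms.
\end{proof}

Let $K$ be a division ring with a real valuation $v$. A valuation on a $K$-space is a function $v$ to $\mathbb R\cup\{\infty\}$, infinite only at $0$, such that $v(u+u')\geq\min(v(u),v(u'))$ and $v(uc)=v(u)+v(c)$. A basis $(u_j)$ is orthogonal if $v(\sum u_jc_j)=\min v(u_jc_j)$. A linear map between spaces with finite orthogonal bases is bounded: it lowers valuations by at most a constant.

\begin{lemma}\label{slopes}
Let $K$ be complete, and let $K[t^{\pm1}]$ be a skew Laurent ring in which conjugation by $t$ preserves $v$. Every $K[t^{\pm1}]$-module $U$ of finite dimension over $K$ is a direct sum of submodules $U_\rho$, $\rho\in\mathbb Q\,v(K^\times)$, where $U_\rho$ has a valuation with an orthogonal basis such that $v(ut)=v(u)+\rho$.
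\end{lemma}

\begin{proof}
Call a module with such a valuation pure of slope $\rho$. First let $U$ be irreducible, with a generator $u$ annihilated by an irreducible polynomial $f=\sum_{j=0}^nt^jc_j$, where $n=\dim U$, $c_n=1$ and $c_0\neq0$.

Suppose that the Newton polygon of $f$ has a vertex at $j$ with $0<j<n$. Extend $v$ to polynomials by taking the minimum over terms, choosing $v(t)$ so that $t^jc_j$ is the only term of $f$ of least value. Then $v(fc_j^{-1}-t^j)\geq v(t^j)+\varepsilon$ for some $\varepsilon>0$. Write a polynomial of degree at most $n$ as $p+t^jq$ with $\deg p<j$. The map $p+t^jq\mapsto fc_j^{-1}-t^j-pq$ is a contraction of the complete set of such polynomials of value at least $v(t^j)+\varepsilon$. Its fixed point gives $fc_j^{-1}=(t^j+p)(1+q)$, a contradiction.

Hence $v(c_j)\geq(n-j)\rho$, where $\rho=v(c_0)/n$. Declare the $ut^j$, $0\leq j<n$, orthogonal with values $j\rho$. Then $t^{\pm1}$ raises values by at least $\pm\rho$, so $U$ is pure.

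Now let $U'\leq U$ and $U''=U/U'$ be pure, and choose a $K$-linear section $s:U''\to U$. If the slopes agree, then $v(u'+s(u''))=\min(v(u'),v(u'')-b)$ makes $U$ pure for large $b$. If they differ, conjugation by $t$ is an additive bijection $\Theta$ of the complete group $\Hom_K(U'',U')$ which shifts the operator valuation by a non-zero constant. So $\Theta-1$ is invertible by a geometric series, and $s$ can be corrected to commute with $t$. The lemma follows by induction on length.
\end{proof}

\section{Invariants for modules over crossed products by free abelian groups}\label{abelian}

Let $D$ be a division ring, let $A$ be a free abelian group of finite rank $d$, written additively, and fix a Euclidean norm on $A\otimes\mathbb R$. The ring $S=D*A$ is a Noetherian domain; let $Q$ be its division ring of fractions. For $B\leq A$ let $Q_B$ be the division ring of fractions of $D*B$, and put $\rk_BZ=\dim_{Q_B}(Z\otimes_{D*B}Q_B)$. This rank is additive in exact sequences. If $|A:B|<\infty$ then $Q=\bigoplus_t\bar tQ_B$, with $t$ running over a transversal. Hence
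\begin{equation}\label{fin}
Z\otimes_SQ=Z\otimes_{D*B}Q_B,
\end{equation}
and $S$-torsion is the same as $D*B$-torsion.

The dimension of a finitely generated $S$-module $Z\neq0$ is the largest rank $m$ of a subgroup $B$ with $\rk_BZ\neq0$ (see \cite[Section 2]{BG}); the zero module has dimension $-1$. Restriction to, and induction from, subgroups of finite index preserve dimension. If $Z_0$ is a finite-dimensional generating $D$-subspace, then
\begin{equation}\label{growth}
\dim_D\sum_{|a|\leq r}Z_0\bar a=O(r^m).
\end{equation}
Moreover, among any $d$ independent elements of $A$ there are $m$ which generate a subgroup $B$ with $\rk_BZ\neq0$.

To recall why, we may assume that these elements form a basis and that $Z$ is cyclic. Let $m'$ be the largest number of them generating such a subgroup. Every $(m'+1)$-dimensional face of an orthant supports a non-zero element annihilating the generator. Reduction by the leading monomials of these elements, in a degree-lexicographic order, leaves $O(r^{m'})$ monomials of degree at most $r$ in the orthant. So the growth is $O(r^{m'})$, which forces $m'=m$.

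Fix $m$, and let $\mathcal C_m$ be the quotient of the category of $S$-modules by the modules whose finitely generated submodules have dimension less than $m$. For a finitely generated module $Z$ of dimension at most $m$ put
\[
\mu(Z)=\sup_B\ \rk_BZ/\vol B,
\]
where $B$ runs over the subgroups of rank $m$ and $\vol B$ is the covolume of $B$ in its real span ($\vol 0=1$).

\begin{lemma}\label{mult}
(i) $\mu(Z)$ is finite, $Z$ has finite length in $\mathcal C_m$, and $\mu(Z)\leq\sum\mu(C)$, the sum being over its composition factors $C$ in $\mathcal C_m$.

(ii) Let $m<d$ and let $A_1\geq A_2\geq\cdots$ be subgroups of finite index with zero intersection. If $Z_i$ has dimension $m$ and is induced from $D*A_i$, then $\mu(Z_i)\to\infty$.
\end{lemma}

\begin{proof}
(i) If $Z$ contains a free $D*B$-module of rank $n$, the left side of (\ref{growth}) is at least $(n\omega/\vol B+o(1))r^m$, where $\omega$ is the volume of the unit $m$-ball. So $\mu(Z)<\infty$. The sum of $\rk_B$ over the coordinate subgroups of rank $m$ is finite, additive and positive on modules of dimension $m$, so it bounds the length. The inequality follows from additivity of $\rk_B$.

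(ii) By Minkowski's second theorem there are independent $b_1,\dots,b_d\in A_i$ with $\prod|b_j|\leq c|A:A_i|$, where $c$ does not depend on $i$. Some $m$ of them, say $b_1,\dots,b_m$, generate a subgroup $B$ over which the inducing module has non-zero rank. All its $A$-translates have the same rank, so $\rk_BZ_i\geq|A:A_i|$. Therefore $\mu(Z_i)\geq c^{-1}\prod_{j>m}|b_j|$, which tends to infinity.
\end{proof}

By a \emph{factor} we shall mean a composition factor in $\mathcal C_m$ of a finitely generated module of dimension at most $m$. Two factors are \emph{related} if their restrictions to some subgroup of finite index have a factor in common.

The Brookes--Groves set $\Delta(Z)\subseteq\Hom(A,\mathbb R)$ is defined as follows: $\chi\notin\Delta(Z)$ if every element of $Z$ is annihilated by some $1+f$ with $\chi$ positive on $\Supp f$. For $\chi\neq0$ this is equivalent to finite generation of $Z$ over the subring supported on $\{\chi\geq0\}$ (see \cite[Proposition 3.1]{BG}). Consequently $\Delta(Z)=\Delta(Z')\cup\Delta(Z/Z')$, and restriction to a subgroup of finite index does not change $\Delta(Z)$.

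We use the theorem that $\Delta(Z)$ is a finite union of closed rational convex polyhedral cones and has the same dimension as $Z$ (\cite[Theorem 4.4]{BG} and \cite[Theorem A]{Wads}; see also \cite[Section 2]{BG07}). The $m$-dimensional subspaces in which $\Delta(Z)$ contains a non-empty open set are called the \emph{carriers} of $Z$. They are rational and finite in number, and they exist if $\dim Z=m$.

\begin{lemma}\label{class}
(i) Being related is an equivalence relation. If $|A:B|<\infty$ and $C_0$ is a factor over $D*B$, then the factors of $C_0\otimes_{D*B}S$ are exactly those whose restriction contains $C_0$. In particular, they are related.

(ii) Related factors have the same carriers.

(iii) Let $S$ be contained in a crossed product $D*(A\rtimes\Gamma)$ with $\Gamma$ finitely generated. If $\Gamma$ stabilizes a class of related factors, then its orbits in that class are finite.
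\end{lemma}

\begin{proof}
(i) If $C$ is a factor and $C_0$ is a simple subobject of its restriction to $B$, then $C=\sum_aC_0\bar a$. So the restriction is semisimple, its factors are the $A$-conjugates of $C_0$, and $C$ is a quotient of $C_0\otimes S$. Conversely, the restriction of $C_0\otimes S$ is a sum of conjugates of $C_0$. Two factors with a common factor over $B$ thus have the same sets of factors over $B$ and over all its subgroups of finite index. This gives transitivity.

(ii) Conjugation by $\bar a$ preserves supports, so $C$ and $C_0$ have the same carriers.

(iii) Given $C$ in the class, choose $B=nA$ such that $C$ and its conjugates under the generators of $\Gamma$ have the same set of factors over $B$. This set is then $\Gamma$-invariant. By (i), all $\Gamma$-conjugates of $C$ are factors of one module $C_0\otimes S$.
\end{proof}

\section{Graded modules over metabelian groups}\label{meta}

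We keep the notation $D,A,d,S,Q$. In this section $G=A\rtimes\Gamma$, where $\Gamma$ is free abelian of finite rank, and $Q*\Gamma$ is the localization of a crossed product $D*G$. The tower consists of finite abelian groups $X_i$ and epimorphisms, and $G$ acts on each $X_i$ by affine maps. We assume that:

(a) every $1\neq\gamma\in\Gamma$ acts semisimply on $A\otimes\mathbb Q$, and none of its eigenvalues is a root of unity;

(b) every $a\in A$ acts on $X_i$ as a translation $x\mapsto x+\iota_i(a)$, and the kernels $A_i$ of the maps $\iota_i$ have zero intersection;

(c) for every $1\neq\gamma\in\Gamma$, the group $Y_i(\gamma)\leq X_i$ of fixed points of the linear part of $\gamma$ has order bounded independently of $i$.

The case $A=0$ is allowed. Put $Q_i=Q_{A_i}$. A $Q*\Gamma$-module is graded if it is graded as a $D*G$-module; the projections $e_x$, $x\in X_i$, are then $Q_i$-linear.

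If $Y_i=Y_i(\gamma_1)+\dots+Y_i(\gamma_s)$ for fixed $\gamma_j\neq1$, then the tower $(X_i/Y_i)$ again satisfies (a)--(c). We call it a \emph{reduced tower}. As $|Y_i|$ is bounded, a module with an atom for a reduced tower has an atom for the original one.

\begin{lemma}\label{shift}
For every $n$ there is $l=l(n,d)\geq1$ with the following property. Let $1\neq\tau\in\Gamma$ and let $Z$ be a $Q*\langle\tau\rangle$-module graded by one set $X_i$. Suppose that $Z$ has a finite series of $X_i$-graded submodules whose quotients have $Q$-dimension at most $n$. Then every $Q*\langle\tau\rangle$-submodule of $Z$ is graded by $X_i/Y_i(\tau^l)$.
\end{lemma}

\begin{proof}
Choose $k\geq1$ such that $\tau^k$ acts trivially on $X_i$, and put $\Lambda=Q_i*\langle\tau^k\rangle$. Each $Z_x$ is a $\Lambda$-module of finite length. We show that if $Z_x$ and $Z_{x+y}$ have a common composition factor then $y\in Y_i(\tau^l)$. This is enough: the components of $Z$ for $X_i/Y_i(\tau^l)$ then have no common composition factors, so every $\Lambda$-submodule is the sum of its intersections with them.

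Replacing $Z$ by the direct sum of two quotients of the series, we may assume that $\dim_QZ\leq2n$. The set $E$ of all $y$ occurring in this way is invariant under the linear part of $\tau$. So it suffices to bound $|E|$ in terms of $n$ and $d$.

Take a composition series of $Z$ as an $X_i$-graded $Q*\langle\tau^k\rangle$-module. If $T$ is one of its quotients and $T_x\neq0$, then $T_x$ is irreducible over $\Lambda$ and $T$ is induced from it. Hence each $y\in E$ is the degree of an isomorphism $T\to T'$ between two such quotients, where a map has degree $y$ if it sends each $T_x$ to $T'_{x+y}$. There are at most $4n^2$ pairs $(T,T')$. Two degrees for the same pair differ by the degree $z$ of an automorphism of $T$, and $z=\iota_i(a)$ for some $a\in A$.

A $Q_i$-basis of $T_x$ is a $Q$-basis of $T$; let $t$ be its size. The automorphism has a matrix $\Theta\in GL_t(Q_i)\bar a$, and $\Theta g=g\Theta^{\tau^k}$, where $g$ is the matrix of $\bar\tau^k$. So $\Theta$ and $\Theta^{\tau^k}$ have the same Dieudonn\'e determinant. For $\chi\in\Hom(A,\mathbb R)$ let $v_\chi$ be the valuation of $Q$ with $v_\chi(f)=\min\chi(\Supp f)$ for $f\in S$. The function
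\[
\chi\mapsto v_\chi(\det\Theta)=t\chi(a)+v_\chi(f)-v_\chi(f'),
\]
where $f,f'$ are suitable non-zero elements of $D*A_i$, is therefore $\tau^k$-invariant. Off finitely many hyperplanes it is locally the evaluation at a point of $ta+A_i$. These finitely many points are permuted by $\tau^k$, so they are zero by (a). Thus $tz=0$. This leaves at most $(2n)^d$ possibilities for $z$, and $|E|\leq4n^2(2n)^d$.
\end{proof}

A \emph{lattice} in a finite-dimensional $Q$-space $U$ is a finitely generated $S$-submodule $P$ which spans $U$. Let $P^\vee$ be the finitely generated left $S$-module of linear forms $\phi:U\to Q$ with $\phi(P)\subseteq S$. Put $P^{\vee\vee}=\{u\in U\mid\phi(u)\in S\text{ for all }\phi\in P^\vee\}$. Clearing denominators shows that $P$ lies in a free lattice, and this also contains $P^{\vee\vee}$.

\begin{lemma}\label{lattice}
Let $A\neq0$ and $1\neq\sigma\in\Gamma$. Every graded $Q*\langle\sigma\rangle$-module $U$ of finite $Q$-dimension contains a graded lattice $P$ with $P=P\bar\sigma=P^{\vee\vee}$.
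\end{lemma}

\begin{proof}
We use Section \ref{abelian} with $m=d-1$. For lattices $P,P'$ let $\ell_C(P,P')$ be the multiplicity of the factor $C$ in $(P+P')/(P\cap P')$. It satisfies the triangle inequality. For a class $\Omega$ of related factors put $\ell_\Omega=\sum_{C\in\Omega}\ell_C$. The group $\langle\sigma\rangle$ acts freely on the classes. Otherwise, by Lemma \ref{class}(ii), a non-trivial power of $\sigma$ would fix a rational hyperplane in $\Hom(A,\mathbb R)$, and hence an infinite cyclic subgroup of $A$, contrary to (a).

Take any lattice $P_0$ and put $P_j=P_0\bar\sigma^j$. We have $\ell_\Omega(P_j,P_{j+1})=\ell_{\Omega\sigma^{-j}}(P_0,P_1)$. So there is $k\geq1$ such that, for each $\Omega$, some interval $I_\Omega$ of $k$ consecutive integers contains $j$ and $j+1$ whenever $\ell_\Omega(P_j,P_{j+1})\neq0$. We claim that
\begin{equation}\label{outside}
\ell_\Omega(P_j,P_{j'})=0\quad\text{for all }j,j'\notin I_\Omega.
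\end{equation}
This is clear if $j,j'$ lie on the same side of $I_\Omega$. If they lie on opposite sides, the numbers $n_C=\ell_C(P_j,P_{j'})$, $C\in\Omega$, do not depend on $j,j'$. Given $i$, put $P'_j=(\sum_{x\in X_i}P_0e_x)\bar\sigma^j$. These lattices are graded by $X_i$, and $\ell_\Omega(P_j,P'_j)=0$ for large $|j|$. So for large $j$ each $C\in\Omega$ occurs exactly $n_C$ times in $(P'_j+P'_{-j})/(P'_j\cap P'_{-j})$. This module is induced from $D*A_i$, because $A/A_i$ acts freely on $X_i$. In $\mathcal C_m$ it therefore has a series with quotients $C_0\otimes_{D*A_i}S$, with $C_0$ simple. If some $n_C\neq0$, then by Lemma \ref{class}(i) one of these quotients $Z_i$ has all its factors in $\Omega$. Then $\mu(Z_i)\leq\sum n_C\mu(C)$ for every $i$, contrary to Lemma \ref{mult}(ii). This proves (\ref{outside}).

Next, $Q/S$ has no non-zero submodule of dimension less than $d-1$. Indeed, suppose that $q+S$ generates one. For each coordinate subgroup $B$ of rank $d-1$ there is $0\neq f\in D*B$ with $qf\in S$. So, in a fixed Mal'cev--Neumann series ring containing $Q$, every coordinate is bounded on the support of $q$. Thus $q\in S$.

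Let $F$ be a free lattice containing $P_0+P_k$. For any $j$ and $\Omega$, one of $j,j+k$ and one of $0,k$ lie outside $I_\Omega$. By (\ref{outside}) the image of $P_j\cap P_{j+k}$ in $U/F$ has no factors, so it is zero. Hence $P'=\sum_j(P_j\cap P_{j+k})\leq F$ is a lattice with $P'\bar\sigma=P'$. If $P''$ is another $\sigma$-invariant lattice, then $\ell_\Omega(P',P'')$ is constant on the infinite orbit of $\Omega$ and so vanishes. Thus $P''\leq F$. Consequently there is a largest $\sigma$-invariant lattice $P$. The lattices $\sum_{x\in X_i}Pe_x$ and $P^{\vee\vee}$ are invariant and contain $P$, so they equal $P$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $1\neq\sigma\in\Gamma$. Every non-zero graded $Q*\langle\sigma\rangle$-module $U$ of finite $Q$-dimension has an atom.
\end{proposition}

\begin{proof}
If $A=0$ then $Q=D$ and the assertion is clear, so let $A\neq0$. By Lemma \ref{shift}, after passing to a reduced tower and a submodule, we may assume that $U$ is irreducible. Put $n=\dim_QU$, take $P$ from Lemma \ref{lattice}, and fix finitely many generators $\phi_j$ of $P^\vee$. For $w\in P$ put
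\[
\Supp w=\bigcup_j\Supp\phi_j(w),\qquad \Supp_iw=\bigcup_{x\in X_i}\Supp(we_x).
\]

Write $A\otimes\mathbb R=A^+\oplus A^0\oplus A^-$ according as the eigenvalues of $\sigma$ have modulus greater than, equal to or less than $1$. Superscripts will denote the corresponding projections of points and sets. Choose Euclidean norms on the summands, and $0<\theta<1$, such that $\sigma$ is an isometry of $A^0$, $|a^+\sigma^{-1}|\leq\theta|a^+|$ and $|a^-\sigma|\leq\theta|a^-|$. In this proof $|a|=\max(|a^+|,|a^0|,|a^-|)$, and $\mathbb B(r)$ is the ball of radius $r$ about $0$.

By (a) and Kronecker's theorem, $A\cap(A^0+A^-)=0$. Since $A^0+A^-$ is defined over the real algebraic numbers, there is a linear form $\chi$ with real algebraic coefficients which vanishes on $A^0+A^-$ and is injective on $A$. We may assume that $|\chi(a)|\leq|a^+|$. Liouville's inequality gives $\delta,\kappa>0$ with
\begin{equation}\label{liou}
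|\chi(a)|\geq\delta|a|^{-\kappa}\qquad(0\neq a\in A).
\end{equation}

\emph{Step 1.} There is a constant $c$, independent of $i$ and $w$, such that:

(S1) $\Supp(w\bar\sigma^{\pm1})\subseteq(\Supp w)\sigma^{\pm1}+\mathbb B(c)$, and likewise for $\Supp_i$;

(S2) $(\Supp_iw)^\pm\subseteq(\Supp w)^\pm+\mathbb B(c)$;

(S3) if $\Supp w$ is divided into two parts at distance greater than $c$, then $w$ is a sum of two elements of $P$ having these parts as supports;

(S4) $\conv\Supp_i(wf)=\conv\Supp_iw+\conv\Supp f$ for non-zero $w\in P$ and $f\in S$.

The forms $w\mapsto\bar\sigma^{\pm1}\phi_j(w\bar\sigma^{\pm1})\bar\sigma^{\mp1}$ belong to $P^\vee$, and expressing them through the generators gives (S1). Since $P=P^{\vee\vee}$, the tuples $(\phi_j(w))_j$ are exactly the solutions over $S$ of a finite system of equations $\sum s_j\xi_j=0$ with $s_j\in S$. This gives (S3).

Let $\epsilon_x$ be the projection of $S$ onto the span of the $\bar a$ with $\iota_i(a)=x$. For $y\in X_i$ the formula $\phi_{j,y}(w)=\sum_{x\in X_i}\phi_j(we_x)\epsilon_{x+y}$ defines an element of $P^\vee$, and $\Supp_iw=\bigcup_{j,y}\Supp\phi_{j,y}(w)$. Since Newton polytopes add under multiplication in $S$, this proves (S4). It also shows that $\Supp_iw\subseteq\Supp w+\mathbb B(c_i)$ for some $c_i$. Apply this and (S1) to $we_x=w\bar\sigma^ke_{x\sigma^k}\bar\sigma^{-k}$. We find that $(\Supp_iw)^+$ lies within $2c/(1-\theta)+c_i\theta^k$ of $(\Supp w)^+$. Let $k\to\infty$, repeat the argument with $\sigma^{-1}$, and enlarge $c$. This proves (S2).

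\smallskip
Fix a $Q$-basis $u_1,\dots,u_n\in P$. Let $\Pi_i=\conv\bigcup_j\Supp_iu_j$, and let $r_i$ be the largest norm of a point of $\Pi_i$. If the $r_i$ are bounded, then all the $u_1e_x$ lie in one finite-dimensional $D$-space, and there is an atom. So suppose that the non-decreasing sequence $r=r_i$ tends to infinity. From now on $i$ is large, and all implied constants are independent of $i$.

Put $N=\lceil\sqrt r\,\rceil$, $w_0=u_1\bar\sigma^N$ and $\psi(a)=\chi(a\sigma^{-N})$. Then $|\psi(a)|\leq\theta^N|a^+|$. By (S1) and (S2) we have $|a^0|=O(N)$ on $\Supp w_0$, while $|a^0|=O(r)$ and $|a^-|=O(1)$ on $\Supp_iw_0$. Let $\psi$ attain its minimum on $\Supp w_0$ at $a_0$, and put
\[
E=\{a\in\Supp_iw_0\mid |a^+-a_0^+|\leq3N\}.
\]
By (S2) and the definition of $E$,
\begin{equation}\label{top}
\psi\geq\psi(a_0)-c\theta^N\ \text{ on }\Supp_iw_0,\qquad
\psi\leq\psi(a_0)+3N\theta^N\ \text{ on }E.
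\end{equation}

\emph{Step 2. The set $E$ is covered by $O(1)$ balls of radius $O(N)$.}

Let $p_1,\dots,p_k\in E$ with $|p_l^0-p_{l'}^0|>3N$ for $l\neq l'$. It suffices to show that $k=O(1)$. For each $l$ choose a component $z_l=u_1e_{x_l}$, $x_l\in X_i$, with $p_l\in\Supp(z_l\bar\sigma^N)$. Choose also $a_l\in A$ within $O(1)$ of $p_l^0\sigma^{-N}$. The points $b-a_l$, where $b\in A\cap\mathbb B(N)$ and $1\leq l\leq k$, are distinct and have norm $O(r)$. By (\ref{liou}), the values of $\chi$ at these points differ by more than $(3N+c)\theta^N$. Consider
\[
z=\sum_{l,b}z_l\,\overline{(b-a_l)}\,\lambda_{l,b},
\]
where the $\lambda_{l,b}\in D$ are not all zero. Among the pairs with $\lambda_{l,b}\neq0$ take the one with least $\chi(b-a_l)$. The point $p=p_l+(b-a_l)\sigma^N$ lies in the support of the corresponding term of $z\bar\sigma^N$. By (\ref{top}) it lies in the support of no other term. So $p\in\Supp(z\bar\sigma^N)$.

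As $|p^0|=O(N)$, (S1) gives a point $a\in\Supp z$ with $|a^0|=O(N)$. By (S2) applied to $u_1$, every point of $\Supp z$ has $|a^\pm|=O(N)$. Thus the $D$-linear map sending $(\lambda_{l,b})$ to the coefficients of the $\phi_j(z)$ in a suitable ball $\mathbb B(O(N))$ is injective. Comparing dimensions, we obtain $kN^d=O(N^d)$.

\smallskip
\emph{Step 3. There is $0\neq w\in P$ such that $\Supp w\subseteq\mathbb B(O(N))$ and $\Supp_iw$ is covered by $O(1)$ balls of radius $O(N)$.}

The $f\in S$ supported in $\mathbb B(N)$ form a $D$-space whose dimension has order $N^d$. For such $f$ we have $|a^0|,|a^-|=O(N)$ on $\Supp(w_0f)$. Hence only $O(N^{d-1})$ linear conditions on $f$ are needed to make $\Supp(w_0f)$ avoid the shell $N<|a^+-a_0^+|\leq N+3c$. Choose a solution $f\neq0$. By (S3), $w_0f=w+w'$ with $w,w'\in P$ supported inside and outside the shell respectively.

If $b$ minimizes $\psi$ on $\Supp f$, then $a_0+b\in\Supp(w_0f)$, because $\psi$ is injective on $A$. So $w\neq0$. By (S2), $|a^+-a_0^+|\leq N+c$ on $\Supp_iw$, and this set does not meet $\Supp_iw'$. Therefore $\Supp_iw\subseteq\Supp_iw_0+\Supp f$, and hence $\Supp_iw\subseteq E+\mathbb B(N)$. It remains to apply Step 2 and to multiply $w$ by $\bar a$, where $a\in A$ is within $O(1)$ of $-a_0^+$.

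\smallskip
\emph{Step 4.} Let $z,z_1,\dots,z_n\in P$ be supported in $\mathbb B(O(N))$, and suppose that $z_1,\dots,z_n$ is a $Q$-basis. Then $zf=\sum z_jf_j$ for some $f\neq0$ and $f_j$ in $S$ supported in $\mathbb B(O(N))$. Indeed, such a relation can be tested by $n$ of the forms $\phi_j$. For supports in $\mathbb B(tN)$ there are then $(n+1)|A\cap\mathbb B(tN)|$ unknowns and at most $n|A\cap\mathbb B(tN+O(N))|$ equations, and a large constant $t$ suffices. By (S4), $\Supp_iz$ lies within $O(N)$ of $\conv\bigcup_j\Supp_iz_j$.

Applying this in both directions, we see that for every such basis the set $\conv\bigcup_j\Supp_iz_j$ is at Hausdorff distance $O(N)$ from $\Pi_i$. We use this twice, together with (S1). The basis $(u_j\bar\sigma)$ shows that $\Pi_i\sigma$ is at distance $O(N)$ from $\Pi_i$. Since $U$ is irreducible, $w,w\bar\sigma,\dots,w\bar\sigma^{n-1}$ is also a basis. It shows that $\Pi_i$ is at distance $O(N)$ from the convex hull of $O(1)$ points.

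Since $N/r_i\to0$, a subsequence of the sets $r_i^{-1}\Pi_i$ converges to a polytope $\Pi$ which contains a point of norm $1$ and satisfies $\Pi\sigma=\Pi$. A non-zero vertex of $\Pi$ is fixed by a positive power of $\sigma$. This contradicts (a).
\end{proof}

\begin{proposition}\label{torsion}
Every finitely generated graded $Q*\Gamma$-module $L$ which is not torsion-free has an atom.
\end{proposition}

\begin{proof}
Let $\Gamma'\leq\Gamma$, and let $\Gamma'_i$ be the kernel of its action on $X_i$. The $Q*\Gamma'$-torsion submodule of $L$ is graded. Indeed, the domain $Q*\Gamma'$ has finite rank over $Q_i*\Gamma'_i$, so the two rings define the same torsion. Further, suppose that a $Q*\Gamma'$-module has finitely many generators, annihilated by non-zero elements $f_j$. Choose an epimorphism $\Gamma'\to\mathbb Z$ injective on each $\Supp f_j$, with kernel $\Gamma''$. The extreme coefficients of each $f_j$ over $Q*\Gamma''$ are units, so the module is finitely generated over $Q*\Gamma''$.

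By repeatedly passing to the torsion submodule, we may thus assume that $L\neq0$ is finitely generated and torsion-free over $Q*\Gamma'$, where $|\Gamma:\Gamma'|=\infty$. Let $n$ be its rank, and embed $L$ in $(Q*\Gamma')^n$. Choose $\sigma\in\Gamma$ of infinite order modulo $\Gamma'$.

We claim that, for some reduced tower, $L$ contains a non-zero graded $Q$-subspace of finite dimension. We may assume that $\Gamma'\neq1$. Let $\chi:\Gamma'\to\mathbb R$ be an injective homomorphism. Let $K$ be the completion of $Q*\Gamma'$ for the valuation $v(f)=\min\chi(\Supp f)$, which is trivial on $Q$. Let $K_i$ be the closure of $Q_i*\Gamma'_i$. Both are division rings normalized by all $\bar g$, and a transversal to $A_i\Gamma'_i$ in $A\Gamma'$ gives an orthogonal $K_i$-basis of $K$. So the action of $G$ and the gradings extend to the $n$-dimensional $K$-space
\[
U=L\otimes_{Q*\Gamma'}K=L\otimes_{Q_i*\Gamma'_i}K_i.
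\]
Decompose $U=\bigoplus U_\rho$ by Lemma \ref{slopes} with $t=\bar\sigma$, and give $U$ the valuation $v$ for which this sum is orthogonal. For any $k\geq1$, the space $U_\rho$ consists of the $u$ such that $v(u\bar\sigma^{kj})-kj\rho$ is bounded below for $j\in\mathbb Z$. Each $e_x$ is $K_i$-linear, hence bounded, and commutes with a positive power of $\bar\sigma$. So $U_\rho$ is graded.

Fix $\rho$ and write $V=U_\rho$. Choose $k\geq1$ and $\gamma\in\Gamma'$ with $k\rho+\chi(\gamma)=0$. Then $\tau=\sigma^k\gamma\neq1$ acts on $V$ as an isometry. Put $V^s=\{u\in V\mid v(u)\geq s\}$. Every element of $V/V^s$ lies in a $Q*\langle\tau\rangle$-submodule of finite $Q$-dimension. To see this, take an orthogonal basis $(u_j)$ and expand the $u_j\bar\tau^{\pm1}$ as series in the monomials $u_{j'}\bar\gamma'$, $\gamma'\in\Gamma'$. The increases in value which occur are non-negative, and only finitely many lie below any bound. There are at most $n$ monomials of any given value. So, starting from one monomial, only finitely many monomials of value less than $s$ can be reached.

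Fix $i$ and put $v'(u)=\min_{x\in X_i}v(ue_x)$ for $u\in V$. The orthogonal decomposition of $K$ gives $v'(uq)\geq v'(u)+v(q)$ for $q\in K^\times$, and applying this to $q^{-1}$ gives equality. Thus $v'$ is a $\tau$-invariant valuation, $v'\leq v$, and $v-v'$ is bounded. The space $W^s=\{u\in V\mid v'(u)\geq s\}$ is graded by $X_i$, and $V^{s'}\leq W^s\leq V^s$ for some $s'$.

Let $u\in V^s$. Its image in $V/W^s$ lies in a $Q*\langle\tau\rangle$-submodule $Z$ of finite $Q$-dimension. Replacing $Z$ by $\sum_xZe_x$, we may assume that $Z$ is graded by $X_i$. The valuation $v'$ defines a finite series of $X_i$-graded submodules of $Z$. Each quotient embeds in a space $\{v'\geq b\}/\{v'>b\}$. Such a space has $Q$-dimension at most $n$, since elements with $Q$-independent images in it are $K$-independent. By Lemma \ref{shift}, $Z\cap(V^s/W^s)$ is graded by $X_i/Y_i(\tau^l)$, where $l=l(n,d)$. Hence $v(ue)\geq v(u)$ for every $u\in V$ and every projection $e$ of the tower $(X_i/Y_i(\tau^l))$.

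Do this for all slopes and for $\chi=\pm\chi_j$, where $(\chi_j)$ is a basis of $\Hom(\Gamma',\mathbb R)$ consisting of injective maps. Pass to a common reduced tower. For a fixed $0\neq u\in L$, every $\chi_j$ is now bounded on the supports of the coordinates of all the $ue_x$. These supports lie in one finite subset of $\Gamma'$. So the $ue_x$ span a finite-dimensional $Q$-space, which is graded. The claim is proved.

Let $L_0$ be a non-zero graded $Q$-subspace of least dimension. The spaces $L_0\bar\gamma$, $\gamma\in\Gamma$, are irreducible modules over the ring of operators generated by $Q$ and the $e_x$. Their sum is not direct, because $L$ is Noetherian over $Q*\Gamma'$. So two of them are isomorphic. Hence for some $1\neq\tau\in\Gamma$ there is a $Q$-linear isomorphism $\phi:L_0\bar\tau\to L_0$ commuting with all $e_x$. Letting $\bar\tau$ act by $u\mapsto\phi(u\bar\tau)$ makes $L_0$ a graded $Q*\langle\tau\rangle$-module with the same gradings. It has an atom by Proposition \ref{cyclic}.
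\end{proof}

\section{Primitive representations of polycyclic-by-finite groups}

\begin{proposition}\label{atom}
Let $R$ be a right Noetherian ring and let $G$ be a polycyclic-by-finite group. Every non-zero $R*G$-module $M$ of finite length which is graded by a tower has an atom.
\end{proposition}

\begin{proof}
Take a counterexample with $h(G)$ minimal, over all rings $R$ and all towers. Let $\alpha$ be the least Krull dimension of a non-zero finitely generated $R$-submodule of $M$. Then $M$ has an $\alpha$-critical $R$-submodule (see \cite[Chapter 6]{MR}). Apply Lemma \ref{local} to it, taking for $\mathcal T$ the modules whose finitely generated submodules have Krull dimension less than $\alpha$. This allows us to assume that $R=D$ is a division ring.

We may replace $G$ by any subgroup of finite index, since finite length is preserved by Clifford's theorem. We may also replace $M$ by a non-zero graded submodule and delete the points $x$ with $M_x=0$. Taking a minimal such submodule makes $G$ transitive on every $X_i$. The orders $|X_i|$ are always unbounded, since there is no atom; in particular $G$ is infinite. At every stage the following hold.

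(A) If $V\neq0$ is a graded $D*H$-submodule and the sum $\sum_tV\bar t$ over a transversal to $H$ is direct, then $|G:H|<\infty$.

(B) If $G$ is transitive on all $X_i$ and $N$ is an infinite normal subgroup, then the numbers of orbits $|X_i/N|$ are bounded.

Indeed, in (A) the module $V$ has finite length and no atom, so $h(H)=h(G)$. For (B), view $M$ as a $(D*N)*(G/N)$-module graded by $(X_i/N)$. The ring $D*N$ is Noetherian and $h(G/N)<h(G)$. So $V=\bigcap_iM_{y_i}\neq0$ for some compatible sequence $y_i\in X_i/N$. The space $V$ is graded by the original tower, and (A) applies to the stabilizer $H$ of $(y_i)$. Hence $|X_i/N|\leq|G:H|<\infty$.

\smallskip
\emph{Step 1. The structure of $G$.} Choose a subgroup $B$ of least rank among the non-trivial free abelian subgroups whose normalizers have finite index. By Mal'cev's theorem, an irreducible soluble linear group is abelian-by-finite whenever it is a subgroup of some $GL_n(\mathbb Z)$ (see \cite[Chapter 2]{Sega}). So, passing to subgroups of finite index, we may assume that $G$ is torsion-free, that $B$ is normal, that $B\otimes\mathbb Q$ is irreducible under every subgroup of finite index, and that $G/C_G(B)$ is free abelian.

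Make $G$ transitive on the $X_i$ and apply (B) to $B$. Pass to the stabilizer of a compatible sequence of $B$-orbits and to the corresponding summand of $M$. Now $B$ is transitive on every $X_i$. Compatible base points identify the $X_i$ with finite quotients of $B$, on which $G$ acts by affine maps with linear parts given by conjugation.

By (B), the kernel of the action of $G$ on the tower is finite, hence trivial. The group $A=C_G(B)$ acts by translations. So it embeds in $\varprojlim X_i$, compatibly with the linear action of $G$. Thus $A$ is free abelian of some rank $d\geq1$, and condition (b) of Section \ref{meta} holds.

Suppose that $G=A$. As $D*A$ is a domain which is not Artinian, $M$ has dimension less than $d$. But $M$ is induced from every $D*A_i$, contrary to Lemma \ref{mult}.

So there is $g\in G\setminus A$. For any such $g$, its minimal polynomial on $B\otimes\mathbb Q$ is irreducible by Schur's lemma, and is not cyclotomic since $G/A$ is torsion-free. This polynomial in $g$ annihilates every $X_i$, and so annihilates $A$. Hence $g$ is semisimple on $A\otimes\mathbb Q$ with no root of unity as an eigenvalue. Also $|Y_i(g)|\leq|B:[B,g]|<\infty$. Put $\Gamma=C_G(g)$, so that $\Gamma\cap A=1$. The conjugacy class of $g$ lies in $gA$, which is a union of $|A:[A,g]|$ classes under $A$. Therefore $A\Gamma$ has finite index. We may assume that $G=A\rtimes\Gamma$, where $\Gamma\neq1$ and (a)--(c) hold.

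\smallskip
\emph{Step 2. The restriction of $M$ to $S=D*A$.} Let $m$ be the least dimension of a non-zero finitely generated $S$-submodule of $M$. For a class $\Omega$ of related factors in $\mathcal C_m$, let $M_\Omega$ be the sum of the finitely generated $S$-submodules of dimension $m$ with all factors in $\Omega$. Some $M_\Omega$ is non-zero, their sum is direct, and $G$ permutes them. Each $M_\Omega$ is graded by Lemma \ref{class}(i), since $we_xS$ lies in an image of $wS\otimes_{D*A_i}S$. By (A) we may assume that $\Gamma$ stabilizes $\Omega$ and that $M=M_\Omega$.

By Lemma \ref{class}(ii), all non-zero finitely generated $S$-submodules of $M$ now have the same carriers. Passing again to finite index, we may assume that $\Gamma$ fixes one of them, say $\mathcal V$. By semisimplicity there is a $\Gamma$-invariant subgroup $A'\leq A$ of rank $m$ such that the restriction map $\mathcal V\to\Hom(A',\mathbb R)$ is bijective. The module $M$ is torsion-free over $D*A'$. For if a finitely generated $S$-submodule $Z\neq0$ were $D*A'$-torsion, then $\Delta(Z)$ would contain no character injective on $A'$, whereas such characters are dense in $\mathcal V$.

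Put $Q'=Q_{A'}$ and $L=M\otimes_{D*A'}Q'$. By (\ref{fin}) the gradings extend from $M$ to the $Q'*\Gamma$-module $L$, and the group $A'\rtimes\Gamma$ satisfies (a)--(c). We have $M=\sum_\gamma Z\bar\gamma$ for a finitely generated $S$-module $Z$, and $\rk_{A'}Z<\infty$ by Lemma \ref{mult}(i). So $L$ is finitely generated.

\smallskip
\emph{Step 3. The module $L$ is not torsion-free.} Choose a finitely generated $S$-submodule $W\leq M$ which is simple in $\mathcal C_m$. Its stabilizer $H\leq\Gamma$ has finite index by Lemma \ref{class}(iii). Let $k\geq1$ be the rank of $H$, and apply Lemma \ref{local} to $S*\Gamma$. The module $\tilde M$ has finite length over a crossed product of a division ring by $H$, so its dimension is less than $k$. By (\ref{growth}) and Lemma \ref{local}(i), the module $\sum_{h\in H,\,|h|\leq r}W\bar h$ has length $O(r^{k-1})$ in $\mathcal C_m$. Its rank over $D*A'$ is therefore $O(r^{k-1})$ too. So for $0\neq w\in W$ the elements $w\bar h$, $h\in H$, are dependent over $Q'$, as required.

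By Proposition \ref{torsion}, $L$ has an atom $u$. Choose $0\neq f\in D*A'$ with $uf\in M$. Then $uf\neq0$, and for every $i$ it has at most $|\Supp f|$ non-zero components. So $M$ has an atom, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a right Noetherian ring, let $G$ be a polycyclic-by-finite group and let $M$ be an irreducible module over a crossed product $R*G$.

(i) Let $H_1\geq H_2\geq\cdots$ be subgroups of finite index in $G$. Let $V_1\geq V_2\geq\cdots$, where $V_i$ is an $R*H_i$-submodule from which $M$ is induced. Then there are $g_i\in G$, with $H_ig_{i+1}=H_ig_i$, such that $M$ is induced from the module $\bigcap_iV_i\bar g_i$ over the subgroup $\bigcap_ig_i^{-1}H_ig_i$.

(ii) There are a subgroup $H\leq G$ and a primitive irreducible $R*H$-submodule $V\leq M$ such that $M=V\otimes_{R*H}R*G$.
\end{theorem}

\begin{proof}
(i) The modules $V_i\bar g$ grade $M$ by the tower of coset spaces $H_i\backslash G$. By Proposition \ref{atom}, $V=\bigcap_iV_i\bar g_i\neq0$ for some compatible sequence of cosets $H_ig_i$. The stabilizer of this sequence is $H=\bigcap_ig_i^{-1}H_ig_i$. Finitely many distinct translates of the sequence are separated at some level, so the sum $\sum_tV\bar t$ over a transversal to $H$ is direct. It is a non-zero submodule, and so equals $M$.

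(ii) A module which induces an irreducible module is irreducible, and induction is transitive. So, replacing $G$ by an inducing subgroup of least Hirsch number, we may assume that $M$ is semi-primitive. If $M$ is not induced from a primitive module, there are chains as in (i) with $H_1>H_2>\cdots$. The subgroup provided by (i) then has infinite index, which contradicts semi-primitivity.
\end{proof}

\begin{corollary}
Over any field, every irreducible representation of a polycyclic-by-finite group is induced from a primitive irreducible representation of a subgroup. In particular, such a group has no purely semi-primitive irreducible representation.
\end{corollary}

\end{document}
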